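\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cut}{\mathsf{c}}
\newcommand{\tcut}{\tilde{\mathsf{c}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
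\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gamma II from wall-crossing]{Gamma II for toric Fano manifolds from
wall-crossing and intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Fang and Zhou that toric Fano
manifolds satisfy the Gamma II conjecture. Near the large radius limit we
intersect the Lefschetz thimbles of the mirror with explicit cycles
representing line bundles. Across each wall of the toric minimal model program
these intersection numbers obey the same rule as the Euler pairings with
Kawamata's exceptional objects, and the theorem follows by induction. No
Fukaya categories or constructible sheaves are used. The proof applies at every
semisimple point of the small quantum cohomology.
\end{abstract}

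\maketitle

\section{Introduction}

Mirror symmetry attaches to an $n$-dimensional toric Fano manifold $X$ a
Laurent polynomial $W$ on $(\C^*)^n$, and solves the quantum differential
equation of $X$ by the integrals
\[
\int e^{-W/z}\,\Omega ,
\]
where $\Omega$ is the invariant volume form. Iritani \cite{Ir09} identified the
lattice of integration cycles with $K(X)$. The Lefschetz thimbles of $W$
therefore give a basis of $K(X)$, and the question is whether this basis comes
from a full exceptional collection. Fang and Zhou \cite{FZ} showed that it
does, using homological mirror symmetry. We show it by computing intersection
numbers.

\subsection{The Gamma II conjecture}

At a semisimple point, the quantum connection of a Fano manifold has a basis
$y_1,\dots,y_N$ of flat sections singled out by their exponential behavior as
$z\to0$. The Gamma class provides a flat section $\cZ(E)$ for each $E\in K(X)$.
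Refining a conjecture of Dubrovin \cite{Du}, Galkin, Golyshev and Iritani
\cite{GGI} predicted the following.

\begin{conjecture}[Gamma II; stated in full as Conjecture \ref{conj:gamma}, and
proved for toric Fano manifolds in Theorem \ref{thm:main}]
The sections $y_a$ are the sections $\cZ(E_a)$ of a full exceptional collection
$E_1,\dots,E_N$ in $D^b(X)$.
\end{conjecture}

Other known cases include Grassmannians \cite{GGI}, quadrics \cite{HK} and del
Pezzo surfaces \cite{HKLS}. For toric Fano manifolds, the weaker statement that
the $y_a$ come from classes in $K(X)$ is in \cite{Ir09,GI}. The only proof of
the full toric statement that we know is that of \cite{FZ}.

\subsection{Thimbles and wall-crossing}

The argument of \cite{FZ} turns thimbles into coherent sheaves. For this it
needs the generation theorem for partially wrapped Fukaya categories and their
comparison with constructible sheaves \cite{GPS1,GPS2}, the skeleton of a fiber
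of $W$ \cite{Zh}, the coherent-constructible correspondence \cite{FLTZ,Ku}, and
the central charges of characteristic cycles \cite{Fa}. We use none of these.
Our only input from mirror symmetry is the theorem of Givental and Iritani
(Theorem \ref{thm:mirror}), which \cite{FZ} also uses and which makes no
assertion about exceptional objects.

We start from a known exceptional collection and check that it has the right
classes. Take a generic ample class $\omega$, and follow the GIT quotients
along the ray $\omega-sc_1(X)$, $s\ge0$. Each wall $X_+\dashrightarrow X_-$
comes with a smaller toric stack $Z$ and an integer $\mu>0$.
\begin{itemize}
\item The category $D^b(X_+)$ is made of $D^b(X_-)$ and $\mu$ copies of
$D^b(Z)$. On a suitable range of line bundles, the Euler pairing with an object
of one piece is either zero or the Euler pairing in that piece (Proposition
\ref{prop:window}).
\item At the parameter $-T\omega$ with $T\gg0$, the corresponding critical
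values of $W$ form a central cluster and $\mu$ clusters on a circle around it
(Lemma \ref{lem:values}).
\item The intersection numbers of their thimbles with the cycles of line
bundles satisfy the same formulas as the Euler pairings (Proposition
\ref{prop:cross}).
\end{itemize}
The last step is the heart of the proof. It comes down to deciding when the
arguments of the largest monomials of $W$ can be kept in an interval of length
$\pi$.

The exceptional collection is Kawamata's \cite{Ka}, in the GIT form of
\cite{BFK,HL}, which goes back to \cite{HHP,Se}. The relation between walls and
critical values appears in \cite{DKK,GW}, and nested scales of critical points
in \cite{SV}. That the two decompositions should match, at the level of
categories, was conjectured in \cite{BDFKK}. Closest to our argument are the
comparisons of asymptotic and semiorthogonal decompositions by Iritani
\cite{Ir20}, for a toric weighted blow-up between weak Fano stacks, and by Shen
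and Shoemaker \cite{SS}, for a standard flip. Here we must pass through
arbitrary walls and non-Fano stacks, and continue the induction inside $Z$. Our
cycles are topological versions of the Lagrangian sections of Abouzaid \cite{Ab}
and Hanlon \cite{Ha}. The reduction to a single parameter by mutations is
standard \cite{GGI,GI}.

\begin{remark}
The theorem of \cite{FZ} is stated near the large radius limit, at points where
the critical values are distinct. Theorem \ref{thm:main} covers every
semisimple $\tau\in H^2(X;\C)$; such an extension is already indicated in
\cite{FZ}. Thimbles at repeated critical values are also studied in the recent
preprint \cite{Fan}, which we do not use.
\end{remark}

\subsection{Outline}

Section \ref{sec:mirror} states the mirror theorem and reduces the problem to
one system of thimbles. Sections \ref{sec:sheaves} and \ref{sec:LG} cross a
wall, first for sheaves and then for thimbles. Section \ref{sec:gamma} deduces
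the conjecture.

\section{Mirror symmetry for toric Fano manifolds}\label{sec:mirror}

Let $X$ be a toric Fano manifold of dimension $n$, with toric divisor classes
$D_1,\dots,D_r\in\Lambda=H^2(X;\Z)$, and let $N=\dim H^*(X)$. We write
$\bi=\sqrt{-1}$, $D(v)=\sum_iv_iD_i$, and
\[
\Re_\beta w=\Re(e^{-\bi\beta}w).
\]

\subsection{Quantum cohomology and the Gamma class}

For $\tau\in H^2(X;\C)$ let $\star=\star_\tau$ be the small quantum product,
and let $(\,,)$ be the Poincar\'e pairing. The quantum connection is
\[
\nabla_\phi=\partial_\phi+z^{-1}\phi\,\star\quad(\phi\in H^2(X)),\qquad
\nabla_{z\partial_z}=z\partial_z-z^{-1}c_1(X)\star+\widetilde{\deg},
\]
where $\widetilde{\deg}=p-n/2$ on $H^{2p}(X)$. Let $\mathcal L(\tau,z)$ be the
fundamental solution in the $\tau$-directions that is asymptotic to
$e^{-\tau/z}$ at the large radius limit. With the normalization of
\cite{Ir09}, put
\[
\cZ(E)=(2\pi)^{-n/2}\mathcal L(\tau,z)\,z^{-\widetilde{\deg}}z^{c_1(X)}
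\Big(\prod_i\Gamma(1+D_i)\cup\sum_p(2\pi\bi)^p\mathrm{ch}_p(E)\Big).
\]
This is a flat section, with $z$ in the universal cover of $\C^*$. By
Riemann--Roch \cite[Section 7]{Ir23},
\begin{equation}\label{eq:HRR}
\big(\cZ(E)(\tau,e^{-\pi\bi}z),\,\cZ(F)(\tau,z)\big)=\chi(E,F).
\end{equation}

\subsection{The Landau--Ginzburg model and Iritani's theorem}

Put
\begin{gather*}
Y_\tau=\{x\in(\C^*)^r: D(\log x)\in\tau+2\pi\bi\Lambda\},\qquad
W=x_1+\dots+x_r,\\
\bH_{\tau,\theta}=H_n(Y_\tau,\ \Re_\theta W\gg0;\ \Z)\qquad(\theta\in\R).
\end{gather*}
The proper faces of the Newton polytope of $W$ are unimodular simplices, so $W$
is non-degenerate at infinity for every $\tau$. Picard--Lefschetz theory then
applies \cite[Section 3]{Ir09}: $W$ is a locally trivial fibration away from its
critical values, the groups $\bH_{\tau,\theta}$ form a local system, and
thimbles vary continuously with $\tau$ and with their paths.

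\begin{theorem}[Givental \cite{Gi}; Iritani {\cite[Proposition 4.8, Theorems
4.11 and 4.14]{Ir09}}]\label{thm:mirror}
The assignment $D_i\mapsto x_i$ identifies $(H^*(X),\star_\tau)$ with the
Jacobian ring of $W|_{Y_\tau}$. There is a flat family of isomorphisms
$\sigma_{\tau,\theta}\colon K(X)\to\bH_{\tau,\theta}$ such that:
\begin{enumerate}
\item[(a)] $(1,\cZ(E))=(2\pi z)^{-n/2}\int_{\sigma_{\tau,\theta}(E)}
e^{-W/z}\Omega$ for $|\arg z-\theta|<\pi/2$;
\item[(b)] $\sigma_{\tau,0}(\cO)$ is the positive real locus for real $\tau$,
and $\sigma_{\tau,\theta}(\cO(L))=\sigma_{\tau-2\pi\bi L,\theta}(\cO)$ for
$L\in\Lambda$;
\item[(c)] $\chi(E,F)$ is the intersection number
$\sigma_{\tau,\theta-\pi}(E)\cdot\sigma_{\tau,\theta}(F)$, up to a sign
depending only on $n$.
\end{enumerate}
\end{theorem}

See also \cite[Sections 4--7]{Ir23}. Parts (a)--(c) are proved there near the
large radius limit, and hold for all $\tau$ by analytic continuation. The first
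assertion shows that $W$ has $N$ critical points, counted with multiplicity,
and that its critical values are the eigenvalues of $c_1(X)\star$.

\subsection{Distinguished systems of thimbles}

Suppose that $W|_{Y_\tau}$ has $N$ distinct critical values. A
\emph{distinguished system} for $(\tau,\theta)$ consists of $N$ disjoint simple
paths from the critical values to infinity, ending in rays of direction
$\theta$. We number the paths so that $\Im(e^{-\bi\theta}w)$ decreases from
each ray to the next. Their thimbles form a basis of $\bH_{\tau,\theta}$. Call
the system \emph{exceptional} if this basis is
$\pm\sigma_{\tau,\theta}(E_1),\dots,\pm\sigma_{\tau,\theta}(E_N)$ for a full
exceptional collection $E_1,\dots,E_N$.

\begin{lemma}\label{lem:one}
If one distinguished system for one pair $(\tau,\theta)$ is exceptional, then
all distinguished systems for all pairs are exceptional.
\end{lemma}

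\begin{proof}
Let $e_a\in K(X)$ correspond to the thimbles of a distinguished system. For
$a>b$ the tail of the $a$-th path can be turned through $-\pi$ without meeting
the $b$-th path, so $\chi(e_a,e_b)=0$ by Theorem \ref{thm:mirror}(c). An
elementary braid move replaces $(e_a,e_{a+1})$ by another basis $(e',e_a)$ of
the same sublattice. If the original system is exceptional, then
$\chi(e_a,e')=0$ forces $e'=\pm(e_{a+1}-\chi(e_a,e_{a+1})e_a)$, which is the
class of the left mutation up to sign. The inverse move gives the right
mutation in the same way. These moves act transitively on isotopy classes of
distinguished systems \cite[Chapter 2]{AGV}, which settles the given pair.

The $\tau$ with $N$ distinct critical values form the complement of a proper
analytic subset, hence a connected set. Along a path of pairs $(\tau,\theta)$ a
distinguished system can be carried by an isotopy, and the $e_a$ do not change.
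\end{proof}

\section{Wall-crossing with sheaves}\label{sec:sheaves}

\subsection{Walls}

A \emph{datum} consists of a lattice $\Lambda$, a finite family
$(D_i)_{i\in A}$ in $\Lambda$ that spans $\Lambda_\R$ and lies in an open
half-space, and a vector $\omega\in\Lambda_\R$. With $\kappa=\sum_iD_i$, we
require that
\begin{equation}\label{eq:generic}
\text{no nonzero $\lambda\in\Lambda^\vee$ annihilates both $\omega$ and
$\kappa$.}
\end{equation}
Thus each $\omega-s\kappa$ lies in at most one rational hyperplane. The
\emph{trivial} datum $\Lambda=0$, $A=\emptyset$ is allowed. For $s\in\R$ put
$m(\ell)=\min_i\ell_i$, $G=\Hom(\Lambda,\C^*)$ and
\begin{gather*}
P_s=\{\ell\in\R^A: D(\ell)=\omega,\ m(\ell)\ge s\},\\
U_s=\Big\{y\in\C^A:\omega-s\kappa\in\sum_{y_i\ne0}\R_{\ge0}D_i\Big\},\qquad
X_s=[U_s/G].
\end{gather*}
Each $L\in\Lambda$ gives a line bundle $\cO(L)$ on $X_s$, and $y_i$ is a
section of $\cO(D_i)$.

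Call $s$ a \emph{wall} if, for some $\ell\in P_s$, the $D_i$ with $\ell_i>s$ do
not span $\Lambda_\R$. Away from the walls, $P_s$ is a compact simple polytope
with boundary $\{m=s\}$, and $X_s$ is a smooth proper toric stack, locally
constant in $s$. For the trivial datum both are a point. Otherwise both are
empty for $s\gg0$.

Let $s_0$ be a wall and $\ell$ a point as in the definition. Since
$\omega-s_0\kappa=\sum(\ell_i-s_0)D_i$, the $D_i$ with $\ell_i>s_0$ span the
unique rational hyperplane $\lambda^\perp$ through $\omega-s_0\kappa$. By
\eqref{eq:generic} we can take $\lambda\in\Lambda^\vee$ primitive with
$\la\lambda,\kappa\ra>0$. In particular there are finitely many walls. Put
\begin{gather*}
\wt L=\la\lambda,L\ra,\qquad \lambda_i=\wt D_i,\qquad
I_\pm=\{i:\pm\lambda_i>0\},\qquad I=I_+\cup I_-,\\
\eta_\pm=\sum_{i\in I_\pm}|\lambda_i|,\qquad \mu=\eta_+-\eta_->0 .
\end{gather*}
The \emph{wall datum} is given by
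\[
\Lambda'=\Lambda\cap\lambda^\perp,\qquad A'=A\setminus I,\qquad
\omega'=\omega-s_0\sum_{i\in I}D_i ,
\]
and we mark its objects with a prime. The vector
$\omega'-s_0\kappa'=\omega-s_0\kappa$ lies in no rational hyperplane of
$\Lambda'_\R$. So the wall datum satisfies \eqref{eq:generic}, and $s_0$ is not
one of its walls. The points $\ell$ in the definition of the wall form the face
\[
\cF=\{(s_0,\ell'):\ell'\in P'_{s_0}\},
\]
where $(s_0,\ell')$ has all its $I$-coordinates equal to $s_0$. Put
$Z=X'_{s_0}$, and $X_\pm=X_{s_0\mp\epsilon}$ for small $\epsilon>0$. For
$1\le k\le\mu$ fix $L_k\in\Lambda$ of weight $k$.

\subsection{Windows}

The following decomposition is known \cite{Ka,BFK,HL}. We include the short
proof because we need the two formulas.

\begin{proposition}\label{prop:window}
There are fully faithful functors $\Phi_0\colon D^b(X_-)\to D^b(X_+)$ and
$\Phi_k\colon D^b(Z)\to D^b(X_+)$, $1\le k\le\mu$, whose images in this order
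form a semiorthogonal decomposition, such that
\begin{align*}
\chi(\Phi_0F,\cO(L))&=\chi(F,\cO(L))\qquad\text{if }-\eta_+<\wt L\le0,\\
\chi(\Phi_kF,\cO(L))&=
\begin{cases}
0&\text{if }k-\eta_+<\wt L<k,\\
\chi(F,\cO(L-L_k))&\text{if }\wt L=k.
\end{cases}
\end{align*}
\end{proposition}

\begin{proof}
Let $S_\pm=\C^{I_\mp}\times U'_{s_0}$ be the locus in $U_{s_0}$ where the
$y_i$, $i\in I_\pm$, vanish. A cone spanned by some of the $D_i$ and containing
$\omega-s_0\kappa$ contains either a neighborhood of it in $\Lambda_\R$, or a
neighborhood in $\Lambda'_\R$ while lying on one side of $\Lambda'_\R$. Hence
$X_\pm=[(U_{s_0}\setminus S_\pm)/G]$. The Koszul complex of
$(y_i)_{i\in I_\pm}$ is exact on $X_\pm$, and line bundles generate by the
syzygy theorem. So $D^b(X_\pm)$ is generated by the $\cO(L)$ whose weights lie
in any $\eta_\pm$ consecutive integers.

The local cohomology of the structure sheaf of $U_{s_0}$ along $S_+$ has
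weights at most $-\eta_+$, and along $S_-$ at least $\eta_-$. Therefore
$\RHom(\cO(L),\cO(L'))$ on $X_{s_0}$ is unchanged by restriction to $X_+$ if
$\wt(L'-L)>-\eta_+$, and to $X_-$ if $\wt(L'-L)<\eta_-$. It follows that the
subcategory of $D^b(X_{s_0})$ generated by the $\cO(L)$ with
$-\eta_-<\wt L\le0$ is equivalent to $D^b(X_-)$ and embeds in $D^b(X_+)$. This
defines $\Phi_0$ and gives the first formula.

The substack $[(S_-\setminus S_+)/G]$ has an inclusion $\jmath$ into $X_+$ and
a projection $\varpi$ to $Z$, whose fibers are weighted projective stacks with
weights $(\lambda_i)_{i\in I_+}$. Thus $R\varpi_*\cO(L)$ is $\cO(L)$ if
$\wt L=0$, and zero if $-\eta_+<\wt L<0$. Put
$\Phi_kF=\jmath_*(\varpi^*F\otimes\jmath^!\cO(L_k))$. By adjunction
\[
\RHom(\Phi_kF,\cO(L))=\RHom(F,R\varpi_*\cO(L-L_k)),
\]
which gives the second formula, already for $\RHom$. For $L'\in\Lambda'$, the
Koszul complex of $(y_i)_{i\in I_-}$ shows that the cone of the counit
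$\Phi_k\cO(L')\to\cO(L_k+L')$ is built from line bundles with weights in
$[k-\eta_-,k)$. As $\eta_-<\eta_+$, the functor $\Phi_k$ is fully faithful. By
induction on $k$, the images of $\Phi_0,\dots,\Phi_k$ generate the same
subcategory as the $\cO(L)$ with $-\eta_-<\wt L\le k$. For $k<\mu$ there are no
morphisms to this subcategory from the image of $\Phi_{k+1}$, and for $k=\mu$
it is all of $D^b(X_+)$.
\end{proof}

\section{Wall-crossing with thimbles}\label{sec:LG}

Choose an ample class $\omega$ on $X$ that lies in no rational hyperplane.
Together with $D_1,\dots,D_r$ it gives a datum with $X_0=X$ and no wall
$s\le0$. We study $W$ on $Y=Y_{-T\omega}$ as $T\to\infty$. The letters
$c,C,\delta$ denote positive constants independent of $T$. Assertions are made
for large $T$, and the bound on $T$ may depend on the finitely many line
bundles and other choices under discussion.

\subsection{Charts and critical values}

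For $\xi\in\C^d$ write $\xi^2=\sum\xi_j^2$.

\begin{definition}
A \emph{chart} $\nu$ consists of a datum, a vector $\bb\in\Lambda_\C$, an
integer $d\ge0$ and a \emph{threshold} $s_*\ge-\infty$, together with the
following for each large $T$: a \emph{center} $u\in\C$, a neighborhood $B$ of
$0\in\C^d$, and a local biholomorphism $\iota\colon B\times Y^\nu\to Y$, where
\[
Y^\nu=\{x\in(\C^*)^A: D(\log x)\in-T\omega+\bb+2\pi\bi\Lambda\}.
\]
We require that
\[
W\circ\iota=u+\xi^2+\sum_{i\in A}g_i(\xi)x_i ,
\]
and that for each $s>s_*$ the set $B$ contain the ball $|\xi|^2\le e^{-Ts}$,
with $g_i=1+O(e^{-\delta T})$ on this ball for some $\delta=\delta(s)$.
\end{definition}

The identity of $Y$ is the \emph{root} chart; it has $d=0$, $\bb=0$, $u=0$,
$g_i=1$ and $s_*=-\infty$. A chart with trivial datum is a \emph{leaf}. Its
center is the value of $W$ at a non-degenerate critical point.

Each wall $s_0>s_*$ of a chart $\nu$ gives $\mu$ new charts. For $k\in\Z$
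define $\varsigma_k\in\C$ and $\alpha_k=\Im\varsigma_k$ by
\[
\mu\varsigma_k+\sum_{i\in I}\lambda_i\log\lambda_i=\la\lambda,\bb\ra-2\pi\bi k,
\]
where $\Im\log\lambda_i=\pi$ for $\lambda_i<0$. Then
\begin{equation}\label{eq:alpha}
\Im\la\lambda,\bb\ra-2\pi k=\mu\alpha_k-\pi\eta_-,\qquad
\alpha_{k+1}=\alpha_k-2\pi/\mu .
\end{equation}
Fix $1\le k\le\mu$. Put $\ba=(\varsigma_k+\log\lambda_i)_{i\in I}$ and
$\bb'=\bb-2\pi\bi L_k-D(\ba)\in\Lambda'_\C$. Let $Y'$ be defined like $Y^\nu$,
using the wall datum and $\bb'$. Choose a subspace
$V\subset\ker D\subset\R^A$ that projects isomorphically onto the hyperplane
$\sum\lambda_iv_i=0$ in $\R^I$. The formula
\[
\log x=(\ba-Ts_0,\ \log x')+\bv
\]
defines a local biholomorphism $V_\C\times Y'\to Y^\nu$. Put $R_0=e^{-Ts_0}$
and $p=(\xi/\sqrt{R_0},\bv)$. On the unit ball in $p$ we have
\[
h_T(p):=\frac1{R_0}\Big(\xi^2+\sum_{i\in I}g_ix_i\Big)
=\frac{\xi^2}{R_0}+e^{\varsigma_k}\sum_{i\in I}\lambda_ie^{\bv_i}
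+O(e^{-\delta T}).
\]
The limit function has a critical point at $p=0$ with value
$\mu e^{\varsigma_k}$. It is non-degenerate: a null vector of
$\sum\lambda_iv_i^2$ on the hyperplane has all $v_i$ equal, and is zero because
$\mu\ne0$. By the Morse lemma with parameters, $h_T$ has a critical point
$p_T=O(e^{-\delta T})$, and $h_T=h_T(p_T)+\zeta^2$ in holomorphic coordinates
$\zeta$ that converge, as $T\to\infty$, to coordinates on a fixed neighborhood
of $0$. With $\xi'=\sqrt{R_0}\,\zeta$ we get
\begin{equation}\label{eq:child}
\begin{gathered}
W\circ\iota=u_k+\xi'^2+\sum_{i\in A'}g_i(\xi)e^{\bv_i}x_i',\\
u_k=u+R_0\big(\mu e^{\varsigma_k}+O(e^{-\delta T})\big).
\end{gathered}
\end{equation}
For $s>s_0$, the vector $p$ is exponentially small on the ball
$|\xi'|^2\le e^{-Ts}$. So $(\xi',x')$ is a chart $\nu_k$ for the wall datum,
with center $u_k$ and threshold $s_0$. We call $\nu_1,\dots,\nu_\mu$ the
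\emph{children} of $\nu$ at $s_0$.

Starting from the root we obtain a finite tree of charts, and from now on we
consider only these. A \emph{stage} is a pair $(\nu,s)$ in which $s>s_*$ is not
a wall of $\nu$. Its \emph{leaves} are the leaves reached from $\nu$ through
walls greater than $s$, or $\nu$ itself if $\nu$ is a leaf.

\begin{lemma}\label{lem:values}
The function $W|_Y$ has $N$ distinct critical values, namely the centers of the
leaves. For each stage $(\nu,s)$ there is $\delta>0$ such that the centers $w$
of its leaves satisfy $|w-u|\le e^{-T(s+\delta)}$, and all other critical
values satisfy $|w-u|\ge e^{-T(s-\delta)}$.
\end{lemma}

\begin{proof}
The numbers $e^{\varsigma_1},\dots,e^{\varsigma_\mu}$ are distinct and nonzero.
By \eqref{eq:child}, the center of a child at $s_0$ is at distance
$\asymp e^{-Ts_0}$ from that of its parent, and from that of every other child
of the same parent at a wall $\ge s_0$. The centers of its own descendants are
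exponentially closer to it. So the leaves have distinct centers, and these
satisfy the two inequalities. By Proposition \ref{prop:window} and induction, a
stage has $\operatorname{rank}K_0(X_s)$ leaves. The tree therefore has $N$
leaves, and by Theorem \ref{thm:mirror} there are no further critical points.
\end{proof}

\subsection{Cycles for line bundles}

Fix a stage $(\nu,s)$ and put $R=e^{-Ts}$. A \emph{section} for $L\in\Lambda$
is a continuous map $f\colon P_s\to\C^A$, independent of $T$, with
$D(f)=\bb-2\pi\bi L$. Its \emph{graph} is the chain
\[
P_s\to Y^\nu,\qquad \ell\mapsto x=\exp(-T\ell+f(\ell)),
\]
on which $|x_i|\asymp e^{-T\ell_i}$. We say that $f$ is
\emph{$\beta$-positive} at $\ell$ if
\[
|\Im f_i(\ell)-\beta|<\pi/2\qquad\text{for all $i$ with }\ell_i=m(\ell).
\]
We use three facts about this notion. Let $Q\subset P_s$ be compact.
\begin{enumerate}
\item[(P1)] The coordinates $f_i(\ell)$ with $\ell_i=m(\ell)$ can be chosen
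freely if the remaining $D_i$ span $\Lambda_\R$. This holds unless $m(\ell)$ is
a wall and $\ell$ lies in its face $\cF$.
\item[(P2)] Positivity is convex in $f(\ell)$ and open in $(\ell,f(\ell))$. So
if a $\beta$-positive value exists at each point of $Q$, a partition of unity
gives a section that is $\beta$-positive on $Q$. The section can be prescribed
on a closed set, provided it is $\beta$-positive where that set meets $Q$.
\item[(P3)] If $f$ is $\beta$-positive on $Q$, then
$\Re_\beta\sum g_ix_i\ge ce^{-Tm(\ell)}$ for $\ell\in Q$ and $|\xi|^2\le TR$.
Indeed, by compactness there is $c>0$ such that $|\Im f_i-\beta|\le\pi/2-c$
whenever $\ell_i\le m(\ell)+c$, and the other terms are exponentially smaller.
\end{enumerate}

Take a section for $L$ that is $\beta$-positive on $\partial P_s$, and define
the $n$-chain
\[
\Gamma_\beta(L)=\iota\big(\{\xi\in e^{\bi\beta/2}\R^d:|\xi|^2\le TR\}
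\times\operatorname{graph}(f)\big).
\]
We orient it by fixed orientations of $\R^d$ and of the affine space
$D(\ell)=\omega$. We have $|W-u|\le2TR$ on this chain, and
$\Re_\beta(W-u)\ge cR$ on its boundary by (P3).

A \emph{cut of direction $\gamma$} is a simple path $\cut$ that starts at a
critical value, avoids the others, stays in the disc $|w-u|\le R/T$ until it
reaches $u+e^{\bi\gamma}R/T$, and then runs radially to $u+e^{\bi\gamma}T^2R$.
The real number $\gamma$ is part of the data and is independent of $T$. Let
$\Theta_\cut$ be an oriented thimble over $\cut$. If
\begin{equation}\label{eq:opposite}
\gamma+\pi/2<\beta<\gamma+3\pi/2,
\end{equation}
then $\Re_\beta(w-u)\le R/T$ on $\cut$. So neither of $\Theta_\cut$ and
$\Gamma_\beta(L)$ meets the boundary of the other, and we can put
\[
\la\cut,L\ra=\Theta_\cut\cdot\Gamma_\beta(L).
\]

By convexity this number does not depend on $f$. To vary $\beta$, use (P1) and
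a partition of unity to choose continuous maps
$\psi^j\colon P_s\to\ker D\subset\R^A$, $j\in A$, with $\psi^j_i=\delta_{ij}$
on the facet $\ell_i=s$ for every $i$. The support of $\psi^j$ can be put in
any neighborhood of the facet $\ell_j=s$. The section $f+\bi t\sum_j\psi^j$ is
$(\beta+t)$-positive on $\partial P_s$. Hence $\la\cut,L\ra$ does not depend on
$\beta$, and does not change when $\cut$ and $\gamma$ are deformed
continuously.

\begin{lemma}\label{lem:koszul}
Let $J\subset A$, and suppose that no point of $P_s$ has $\ell_j=s$ for all
$j\in J$. Then
\[
\sum_{S\subset J}(-1)^{|S|}\Big\la\cut,\ L-\sum_{j\in S}D_j\Big\ra=0 .
\]
\end{lemma}

\begin{proof}
Let $\mathbf e_j$ be the standard basis of $\R^A$. If $f$ is a section for $L$
that is $\beta$-positive on $\partial P_s$, then
$f+2\pi\bi\sum_{j\in S}(\mathbf e_j-\psi^j)$ is such a section for
$L-\sum_{j\in S}D_j$. The terms $2\pi\bi\mathbf e_j$ do not affect its graph.
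Choose the $\psi^j$, $j\in J$, so that their supports have no common point, and
triangulate $P_s$ so that one of them vanishes on each simplex. Over each
simplex the graphs then cancel in pairs.
\end{proof}

\subsection{Crossing one wall}

Let $s_0$ be the first wall of $\nu$ after $s$, with children
$\nu_1,\dots,\nu_\mu$, and put $\nu_0=\nu$. Let $s'=s_0+\epsilon$ and
$R'=e^{-Ts'}$. Here $\epsilon>0$ is small enough that no $\nu_k$ has a wall in
$(s_0,s']$; further bounds, independent of $L$ and $T$, are imposed in Step 2
below. The stages $(\nu_k,s')$ correspond to $X_-$ for $k=0$ and to $Z$ for
$k\ge1$.

Let $\cut$ be a cut for $(\nu_k,s')$ whose direction satisfies
\begin{equation}\label{eq:directions}
\alpha_1<\gamma<\alpha_1+1/\mu\quad(k=0),\qquad
\alpha_k-1/\mu<\gamma<\alpha_k\quad(k\ge1).
\end{equation}
Join its endpoint to $u+e^{\bi\gamma}R/T$ by a segment, which has direction
$\gamma+o(1)$, and continue radially to $u+e^{\bi\gamma}T^2R$. Call the
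resulting path $\tcut$. For $k=0$ it is radial outside the disc
$|w-u|\le R'/T$. For $k\ge1$, by \eqref{eq:child}, it lies in the region
\begin{equation}\label{eq:sector}
|w-u|\ge cR_0,\qquad \alpha_k-1/\mu<\arg(w-u)<\alpha_k+o(1).
\end{equation}
So $\tcut$ is a cut for $(\nu,s)$, by Lemma \ref{lem:values}. Extensions
belonging to different $k$ are disjoint, and so are extensions of disjoint cuts
with the same $k$.

\begin{proposition}\label{prop:cross}
If $k=0$, then $\la\tcut,L\ra=\la\cut,L\ra$ for $-\eta_+<\wt L\le0$. If
$k\ge1$, then
\[
\la\tcut,L\ra=
\begin{cases}
0&\text{if }k-\eta_+<\wt L<k,\\
\pm\la\cut,L-L_k\ra&\text{if }\wt L=k,
\end{cases}
\]
with a sign independent of $L$.
\end{proposition}

\begin{proof}
Put $Q=\{\ell\in P_s:m(\ell)\le s'\}$. By (P1), positive values exist at all
points of $Q\setminus\cF$.

\smallskip
\emph{Step 1: the first two formulas.}
Let $j=\wt L$. At a point of $\cF$, the $D_i$ with $\ell_i>s_0$ span
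$\Lambda'_\R$. So by \eqref{eq:alpha} the only constraint on the imaginary
parts of the other coordinates is
$\sum_{i\in I}\lambda_i\Im f_i=\mu\alpha_j-\pi\eta_-$. A $\beta$-positive value
therefore exists if
$|\mu\alpha_j-\pi\eta_--\mu\beta|<\frac\pi2(\eta_++\eta_-)$, that is, if
\begin{equation}\label{eq:range}
\alpha_j+\frac{3\pi}2-\frac{2\pi\eta_+}\mu<\beta<\alpha_j+\frac\pi2 .
\end{equation}
In the first two cases of the proposition, \eqref{eq:alpha} and
\eqref{eq:directions} give $\gamma<\alpha_j<\gamma+2\pi\eta_+/\mu$, and also
$\alpha_j>\alpha_k$ if $k\ge1$. So we can choose $\beta$ satisfying
\eqref{eq:opposite} and \eqref{eq:range}, with $\beta>\alpha_k+\pi/2$ if
$k\ge1$. Form $\Gamma=\Gamma_\beta(L)$ from a section that is $\beta$-positive
on all of $Q$.

The part $\Gamma'$ of $\Gamma$ where $\ell\in P_{s'}$ and $|\xi|^2\le TR'$ is
the chain $\Gamma_\beta(L)$ of the stage $(\nu,s')$. By (P3),
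$\Re_\beta(W-u)\ge cR'$ on the rest of $\Gamma$, and so
$\Re_\beta(W-u)\ge-CR'$ on all of $\Gamma$. If $k=0$, then
$\Re_\beta(w-u)\le R'/T$ on $\tcut$, so only $\Gamma'$ contributes to
$\la\tcut,L\ra$. Since $|W-u|\le2TR'$ on $\Gamma'$, the contribution is
$\la\cut,L\ra$. If $k\ge1$, then $\beta-\alpha_k$ and $\beta-\gamma$ both lie
in $(\pi/2,3\pi/2)$. Hence $\Re_\beta(w-u)\le-cR_0$ on $\tcut$, and the thimble
misses $\Gamma$.

\smallskip
\emph{Step 2: a section for the weight $k$.}
Now let $k\ge1$ and $L=L_k+L'$ with $L'\in\Lambda'$. Take
$\beta=\alpha_k+\pi/2$, the endpoint of \eqref{eq:range}; it satisfies
\eqref{eq:opposite}. Write $\ell=(s_0,\ell')+v$ with $v\in V$, and
$|v|=\max|v_i|$. Let $\bar v$ be the average of $(v_i)_{i\in I}$ with weights
$|\lambda_i|$, and put $t_i=\bar v-v_i$ and $t=\max_{i\in I}t_i$. Then
$\sum|\lambda_i|t_i=0$, and $t\asymp|v|$ because $\mu\ne0$. There is a unique
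$v^\dagger\in V$ with $v_i^\dagger=\sgn(\lambda_i)t_i$ for $i\in I$. For small
$v$ and all $T\ge1$,
\begin{equation}\label{eq:sine}
\begin{split}
\sum_{i\in I}|\lambda_i|e^{Tt_i}\sin t_i
&=\sum_{i\in I}|\lambda_i|(e^{Tt_i}-1)\sin t_i
+\sum_{i\in I}|\lambda_i|(\sin t_i-t_i)\\
&\ge e^{Tt}(1-e^{-t})\sin t-Ct^3\ \ge\ \tfrac12e^{Tt}t^2 ,
\end{split}
\end{equation}
since every term of the first sum on the right is nonnegative.

Take $\epsilon$ so small that:
\begin{itemize}
\item \eqref{eq:sine} and $|v^\dagger|\le\pi/4$ hold for $|v|\le\epsilon$;
\item the errors in \eqref{eq:child}, and in $g_i$ for $|\xi|^2\le TR$, have
exponent $\delta\ge3\epsilon$;
\item the neighborhood
$\cN=\{(s_0,\ell')+v:\ell'\in P'_{s_0-\epsilon},\ |v|\le\epsilon\}$ of $\cF$
lies in $P_s$;
\item for each $\ell'\in P'_{s_0-\epsilon}$, the $D_i$ with
$\ell_i'>s_0+3\epsilon$ span $\Lambda'_\R$.
\end{itemize}
The last condition can be met by compactness, because $s_0$ is not a wall of
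$\nu_k$. With a partition of unity it gives a section $f'$ for $L'$ over
$P'_{s_0-\epsilon}$ such that $\Im f'_i=\beta$ wherever
$\ell'_i\le s_0+3\epsilon$. On $\cN$ put
\[
f=(\ba,f'(\ell'))+\bi v^\dagger .
\]
For $i\in I$ we have $\Im f_i-\beta=-\sgn(\lambda_i)(\pi/2-t_i)$, and $t_i>0$
if $v\ne0$ and $\ell_i=m(\ell)$. For $i\in A'$, either
$|\Im f_i-\beta|\le\pi/4$ or $\ell_i>s_0+2\epsilon$. So $f$ is
$\beta$-positive on $(\cN\cap Q)\setminus\cF$. By (P2), extend it to a section
for $L$ that is $\beta$-positive on $Q\setminus\operatorname{int}\cN$, and form
$\Gamma=\Gamma_\beta(L)$.

Over $\cN$, for $i\in I$, we have $\Re_\beta x_i=|x_i|\sin t_i$, and $|x_i|$ is
$|\lambda_i|e^{Tt_i}$ times a factor independent of $i$. Put
$M=\max_{i\in I}|x_i|$, so that $M\le CR_0e^{\epsilon T}$. Since
$\Re_\beta e^{\varsigma_k}=0$, we have $\Re_\beta(u-u_k)=o(R'/T)$. Using
\eqref{eq:sine} we obtain, over $\cN$,
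\begin{align}
\Re_\beta\Big(u-u_k+\xi^2+\sum_{i\in I}g_ix_i\Big)
&\ge|\xi|^2+cM|v|^2-o(R'/T),\label{eq:big}\\
\Re_\beta\sum_{i\in A'}g_ix_i
&\ge\tfrac12\sum_{i\in A'}|x_i|-o(R'/T).\label{eq:small}
\end{align}
All the error terms here are in fact $O(R_0e^{-2\epsilon T})$.

\smallskip
\emph{Step 3: locating the intersection.}
At a point of $\Gamma$ lying over $\tcut$ we have
\[
\Re_\beta(W-u_k)\le R'/T\qquad\text{and}\qquad|W-u|\ge cR_0,
\]
by \eqref{eq:opposite} and \eqref{eq:sector}. The first inequality and (P3)
exclude $\ell\in Q\setminus\cN$. If $\ell\notin Q$, then all $x_i$ are $O(R')$,
so the first inequality gives $|\xi|^2=O(R')$, which contradicts the second.
Thus $\ell\in\cN$. Adding \eqref{eq:big} and \eqref{eq:small} shows that
$|\xi|^2$, $M|v|^2$ and the $|x_i|$ with $i\in A'$ are $O(R'/T)$. The second
inequality then forces $M\ge cR_0$. So $Tv\to0$, and hence $\ell_i'>s'$ for all
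$i\in A'$. The point therefore lies in the interior of the piece
$\Delta\times\Sigma$ of $\Gamma$, where $\Sigma\subset Y'$ is the graph of $f'$
over $P'_{s'}$ and
\[
\Delta=\{(\xi,v)\in e^{\bi\beta/2}\R^d\times V:\ |\xi|^2+R_0|v|^2\le TR'\}.
\]

\smallskip
\emph{Step 4: straightening $\Delta$.}
On $\Delta$ the vector $p=(\xi/\sqrt{R_0},\,-Tv+\bi v^\dagger)$ is real-linear
in $(\xi,v)$, of size $O(T^{3/2}e^{-\epsilon T/2})$. So $\Delta$ maps into the
domain of the coordinate $\xi'$ of $\nu_k$. By Taylor's formula for $\zeta$,
the map $\xi'$ differs on $\Delta$ from a real-linear map by $o(\sqrt{R'})$.
Write $e^{-\bi\beta/2}\xi'=\xi_1+\bi\xi_2$ with $\xi_1,\xi_2$ real vectors. The
left side of \eqref{eq:big} is $\Re_\beta\xi'^2=|\xi_1|^2-|\xi_2|^2$, and
$M\asymp R_0$ on $\Delta$. Hence
\begin{equation}\label{eq:disc}
\Re_\beta\xi'^2\ge-o(R')\ \text{ on }\Delta,\qquad
\Re_\beta\xi'^2\ge cTR'\ \text{ on }\partial\Delta .
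\end{equation}
Shrinking $\xi_2$ to zero preserves \eqref{eq:disc}. On $\partial\Delta$ we
have $|\xi_1|^2\ge cTR'$, so there $\xi_1$ is homotopic, through nonvanishing
maps, to a linear map between spaces of the same dimension. That linear map is
invertible, so $\xi_1$ has degree $\pm1$. Thus $\Delta$ can be deformed,
keeping \eqref{eq:disc} and $|\xi'|^2\le CT^3R'$, to plus or minus the ball
$\{\xi_2=0,\ |\xi_1|^2\le TR'\}$.

Take the product of this deformation with $\Sigma$. By \eqref{eq:disc} and (P3)
for $f'$, we have $\Re_\beta(W-u_k)\ge cR'$ on the boundary throughout. Also
$W-u_k=o(R_0)$, so the boundary of the thimble is never met. The intersection
number is therefore unchanged. The final chain is $\pm\Gamma_\beta(L')$ for the
stage $(\nu_k,s')$, and it meets $\Theta_{\tcut}$ only over $\cut$. This gives
$\la\tcut,L\ra=\pm\la\cut,L'\ra$. The sign depends only on $\Delta$, not on
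$L'$.
\end{proof}

\subsection{Thimbles and exceptional objects}

\begin{proposition}\label{prop:induction}
For each stage $(\nu,s)$ there is a full exceptional collection $E_1,\dots,E_q$
in $D^b(X_s)$ with the following property. Given
$\gamma_1>\dots>\gamma_q>\gamma_1-2\pi$, there are disjoint cuts $\cut_a$ of
directions $\gamma_a$, one from the center of each leaf of the stage, and
orientations of their thimbles, such that for each $L\in\Lambda$ and all large
$T$,
\[
\la\cut_a,L\ra=\chi(E_a,\cO(L))\qquad(1\le a\le q).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:values} the annulus $R/2T\le|w-u|\le T^2R$ contains no
critical value. An isotopy that turns the points of this annulus along circles
carries any allowed sequence of directions to any other, keeps the cuts
disjoint, and preserves the numbers $\la\cut_a,L\ra$. So it suffices to treat
one sequence.

We use induction on the rank of $\Lambda$, and then on the number of walls
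after $s$. If there is no such wall, then either $X_s$ is empty and there is
nothing to prove, or $\nu$ is a leaf. For a leaf, $X_s$ is a point and
$W\circ\iota=u+\xi^2$. The thimble over a radial cut and the chain
$\Gamma_{\gamma+\pi}(0)$ are balls in $e^{\bi\gamma/2}\R^n$ and
$\bi e^{\bi\gamma/2}\R^n$. They meet once, transversally.

Otherwise let $s_0$ be the first wall after $s$, so that $X_s=X_+$. Apply the
induction hypothesis to the stages $(\nu_k,s')$, $0\le k\le\mu$, with
directions as in \eqref{eq:directions}. Extend the cuts to $(\nu,s)$, and apply
$\Phi_k$ to the $k$-th collection. Listed in order of increasing $k$, the
objects form a full exceptional collection. The cuts are disjoint, and their
directions decrease within an interval of length less than $2\pi$. By
Propositions \ref{prop:window} and \ref{prop:cross}, after reorienting
thimbles, the required equality for a cut and an object coming from $\nu_k$
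holds whenever $k-\eta_+<\wt L\le k$.

On $P_s$ we have
$\sum\lambda_i(\ell_i-s)=\la\lambda,\omega-s\kappa\ra>0$, so Lemma
\ref{lem:koszul} applies to $J=I_+$. The function $\chi(E_a,\cO(L))$ satisfies
the same relation, because the Koszul complex is exact on $X_+$. This relation
has a single term of highest weight $\wt L$ and a single term of lowest weight
$\wt L-\eta_+$. The equality therefore spreads from $\eta_+$ consecutive
weights to all $L$.
\end{proof}

\section{Gamma II conjecture}\label{sec:gamma}

\subsection{Asymptotic flat sections}

Let $\tau\in H^2(X;\C)$ be a point where $\star_\tau$ is semisimple. Let
$\Psi_1,\dots,\Psi_N$ be the primitive idempotents, rescaled so that
$(\Psi_a,\Psi_a)=1$, and write $c_1(X)\star\Psi_a=u_a\Psi_a$. A phase
$\theta\in\R$ is \emph{admissible} if $e^{\bi\theta}$ is parallel to no nonzero
difference $u_a-u_b$. For such $\theta$ there is a unique solution $y_a^\theta$
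of $\nabla_{z\partial_z}y=0$ such that, for some $\delta>0$,
\begin{equation}\label{eq:asymptotic}
e^{u_a/z}y_a^\theta(z)\to\Psi_a\qquad
\text{as $z\to0$ with }|\arg z-\theta|<\pi/2+\delta
\end{equation}
\cite[Section 2.5]{GGI}. We regard it as a function on the universal cover of
$\C^*$. Its restriction to $\arg z=0$ is the section called $\bar y_a^\theta$
in \cite{FZ}.

\begin{conjecture}[Gamma II]\label{conj:gamma}
Let $\tau$ be semisimple and $\theta$ admissible. For a suitable numbering of
the $\Psi_a$, with $\Im(e^{-\bi\theta}u_a)$ non-increasing, there is a full
exceptional collection $E_1,\dots,E_N$ in $D^b(X)$ such that
$y_a^\theta=\cZ(E_a)$ for all $a$.
\end{conjecture}

\subsection{Proof of the conjecture for toric Fano manifolds}

We first produce one exceptional system. Apply Proposition
\ref{prop:induction} to the root with $s=0$ and with all directions close to
$-\pi$. Prolonging the cuts by horizontal rays to the left gives a
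distinguished system for $(-T\omega,-\pi)$. Let $\Theta_1,\dots,\Theta_N$ be
its thimbles.

We claim that $\Gamma_0(L)$ represents $\sigma_{-T\omega,0}(\cO(L))$. Choose a
purely imaginary section $f$ for $L$ with $f_i=0$ on the facet $\ell_i=0$. For
$0\le t\le1$ the graph of $tf$ lies in $Y_{-T\omega-2\pi\bi tL}$, and
$\Re W\ge1/2$ on its boundary. The critical values in this family tend to $0$
uniformly as $T\to\infty$, because $c_1(X)\star$ tends to the nilpotent
operator $c_1(X)\cup$. So the graphs define a flat family of classes in
$\bH_{-T\omega-2\pi\bi tL,\,0}$. At $t=0$ the graph is the part of the positive
real locus over $P_0$, and $W\ge1$ on the rest of that locus. The claim follows
from Theorem \ref{thm:mirror}(b), once the root chart is suitably oriented.

Fix finitely many line bundles that generate $K(X)$, and take $T$ large enough
for all of them. Proposition \ref{prop:induction} then says that
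\[
\Theta_a\cdot\sigma_{-T\omega,0}(F)=\chi(E_a,F)\qquad\text{for all }F\in K(X).
\]
Since $\chi$ is non-degenerate, Theorem \ref{thm:mirror}(c) gives
$\Theta_a=\pm\sigma_{-T\omega,-\pi}(E_a)$. This system is exceptional, and by
Lemma \ref{lem:one} so is every distinguished system.

Now let $\tau$ be any semisimple point and $\theta$ an admissible phase. Then
$W|_{Y_\tau}$ is Morse, with a critical point $p_a$ of value $u_a$ for each
$\Psi_a$. Let $\Theta_a$ now be the thimble from $p_a$ over the ray
$u_a+e^{\bi\theta}\R_{\ge0}$, that is, the union of the ascending gradient
lines of $\Re_\theta W$ from $p_a$. These thimbles persist as a flat family
when $(\tau,\theta)$ moves slightly. Indeed, the ray can then meet only
critical values close to $u_a$, and over these the thimble stays close to
$p_a$, away from the other critical points. At a generic nearby pair the rays
form a distinguished system. Hence, with the numbering of that system,
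$\Theta_a=\pm\sigma_{\tau,\theta}(E_a)$ for a full exceptional collection
$E_1,\dots,E_N$. We orient $\Theta_a$ to make the sign positive.

It remains to check \eqref{eq:asymptotic}. Apply
$(-z\partial_{D_{i_1}})\cdots(-z\partial_{D_{i_j}})$ to Theorem
\ref{thm:mirror}(a). With $\phi=D_{i_1}\star\dots\star D_{i_j}$, flatness of
$\cZ(E_a)$ gives
\[
\big(\phi+O(z),\ \cZ(E_a)\big)=(2\pi z)^{-n/2}\int_{\Theta_a}
\big(x_{i_1}\cdots x_{i_j}+O(z)\big)e^{-W/z}\Omega ,
\]
where both terms $O(z)$ are polynomials in $z$ without constant term. By
stationary phase, $e^{u_a/z}$ times the right side tends to $C_a\phi(p_a)$ as
$z\to0$. Here $C_a$ does not depend on $\phi$, and $\phi(p_a)$ is the value of
$\phi$ as an element of the Jacobian ring. As $\theta$ may be varied slightly,
this holds in a sector $|\arg z-\theta|<\pi/2+\delta$.

The monomials $\phi$ span $H^*(X)$, so $e^{u_a/z}\cZ(E_a)$ has a limit $v_a$ in
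this sector, with $(\phi,v_a)=C_a\phi(p_a)$ for all $\phi$. Since
$(\phi,\Psi_a)=\phi(p_a)(1,\Psi_a)$ and $(1,\Psi_a)\ne0$, the vector $v_a$ is a
multiple of $\Psi_a$. Letting $z\to0$ along $\arg z=\theta+\pi/2$ in
\eqref{eq:HRR} gives $(v_a,v_a)=\chi(E_a,E_a)=1$. Thus $v_a=\pm\Psi_a$, and
after replacing $E_a$ by $E_a[1]$ where necessary we have
$\cZ(E_a)=y_a^\theta$. We have proved:

\begin{theorem}\label{thm:main}
Let $X$ be a smooth toric Fano variety. Conjecture \ref{conj:gamma} holds for
$X$ at every $\tau\in H^2(X;\C)$ where the quantum cohomology is semisimple,
and for every admissible phase $\theta$.
\end{theorem}

\end{document}
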